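\documentclass{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\rad}{\mathfrak{r}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\ord}{ord}

\newtheorem{innerletter}{Theorem}
\newenvironment{letterthm}[1]
  {\renewcommand\theinnerletter{#1}\innerletter}{\endinnerletter}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
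\newtheorem{rem}[thm]{Remark}
\newtheorem*{rem*}{Remark}
\newtheorem{ex}[thm]{Example}

\title{Normal integral bases over the Hilbert class field\\ of a curve over a finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Chapman, the tame Carlitz cyclotomic extensions of $\F_q(\theta)$ have normal integral bases. Hayes constructed analogous extensions of the Hilbert class field $H$ of any curve $X$ over $\F_q$ with a marked rational point.

We decide in every genus which Hayes extensions have a normal integral basis. In positive genus this happens exactly when the conductor is a product of distinct primes of degree one. More generally, for every tame Galois extension of $\F_q(X)$, abelian or not, we determine the Galois module structure of the ring of integers after base change to $H$. The answer is expressed by divisors whose coefficients are base $q$ digits of the ramification data. The proof combines a Frobenius relation for resolvents with a principal ideal theorem over $\overline{\F}_q$, which we deduce from Drinfeld's vanishing lemma.
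\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

Let $L/K$ be a finite Galois extension with group $G$, where $K$ is the fraction field of a Dedekind ring $\cO_K$, and let $\cO_L$ be the integral closure of $\cO_K$ in $L$. The extension has a \emph{normal integral basis} if $\cO_L$ is free over the group ring $\cO_K[G]$.
\vspace{4mm}

\noindent\textbf{The Hilbert--Speiser theorem.} By a theorem of Noether, $\cO_L$ is projective over $\cO_K[G]$ if and only if the ramification is tame. Freeness is a global question. Hilbert and Speiser proved that every tame abelian extension of $\mathbb{Q}$ has a normal integral basis. No other number field has this property \cite{GRRS}. We refer to \cite{Frohlich} for the classical theory.
\vspace{4mm}

\noindent\textbf{Carlitz cyclotomic fields.} Over $\F_q[\theta]$, cyclotomic fields are generated by torsion points of the Carlitz module. Thakur attached Gauss sums to these points in \cite{Thakur88}. Chapman used them in \cite{Chapman} to construct normal integral bases for all squarefree conductors. Later Angl\`es studied relative extensions inside Carlitz cyclotomic fields, and found that they usually have no such basis when the smaller field has large genus \cite{Angles}.
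\vspace{4mm}

\noindent\textbf{The problem in higher genus.} Hayes extended the construction of cyclotomic fields to every global function field \cite{Hayes79}. The natural base is then the Hilbert class field. Chapman's construction does not carry over, because Gauss sums in positive genus can have prime factors away from the conductor \cite{Thakur93}. This leaves the question whether some other element generates a normal integral basis. We know of no answer to it in the literature, and we give a complete one when the point at infinity is rational.

\subsection{Curves of arbitrary genus}\label{intro general}

We fix a smooth, projective, geometrically irreducible curve $X$ of genus $g$ over $\F_q$, and a point $\infty\in X(\F_q)$. Let $K$ be its function field, $A$ the ring of functions regular away from $\infty$, and $J$ its Jacobian. Let $H$ be the maximal unramified abelian extension of $K$ in which $\infty$ splits completely, and let $B$ be the integral closure of $A$ in $H$. We put $k:=\overline{\F}_q$. The image of a point, divisor or divisor class $D$ over $k$ under the $q$-power Frobenius is written $D^{(1)}$.

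Choose a sign-normalized Drinfeld $A$-module $\psi$ of rank $1$ over $B$. For a nonzero ideal $\f$ of $A$, the \emph{Hayes field} of conductor $\f$ is $L_\f:=H(\psi[\f])$. Its Galois group over $H$ is $(A/\f)^\times$.
\vspace{4mm}

\noindent\textbf{Known and new results.} When $g=0$ we have $H=K$, and $\psi$ is the Carlitz module.

\begin{thm*}[Chapman]
If $g=0$ and $\f$ is squarefree, then $L_\f/H$ has a normal integral basis.
\end{thm*}

Our first result covers every genus.

\begin{letterthm}{A}[Theorem \ref{hayes theorem}]\label{A}
The extension $L_\f/H$ has a normal integral basis if and only if $\f$ is squarefree and either $g=0$ or every prime dividing $\f$ has degree one. The same criterion holds for $L_{\f\n}/L_\n$, for every nonzero ideal $\n$ prime to $\f$.
\end{letterthm}

This is a consequence of a theorem on arbitrary Galois groups. Let $L/K$ be a finite Galois extension with group $G$, tamely ramified at the primes of $A$. We impose no condition at $\infty$, and the characteristic may divide $\#G$. To each representation $W$ of $G$ over $k$ we attach an effective divisor $D_W$ over $k$, the \emph{digit divisor} (Definition \ref{digit def}). It is supported on the ramified points and depends only on the action of the inertia groups on $W$. For example, if $c_x$ are the base $q$ digits of a character $\chi$ of $(A/\f)^\times$, so that $\chi(a)=\prod_x a(x)^{c_x}$, then $D_\chi=\sum_x c_x\,x$.

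We call a finite extension $E/K$ \emph{rational at infinity} if all places of $E$ above $\infty$ have degree one. The fields $H$ and $L_\n$ are examples.

\begin{letterthm}{B}[Theorem \ref{main}]\label{B}
The $B[G]$-module $\cO_L\otimes_AB$ is determined up to isomorphism by the classes of the divisors $D_W$ in $J(k)/J(\F_q)$, as $W$ ranges over the simple $k[G]$-modules. Moreover, the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $\cO_L\otimes_AB$ is free over $B[G]$;
\item[(ii)] $\cO_L\otimes_A\cO_E$ is free over $\cO_E[G]$, for some Galois extension $E/K$ that is rational at infinity;
\item[(iii)] $D_W^{(1)}$ is linearly equivalent to $D_W$ for every simple $W$.
\end{enumerate}
\end{letterthm}

\begin{rem*}
If $L\cap H=K$, condition (i) says that $LH/H$ has a normal integral basis. Condition (iii) always holds if $L/K$ is unramified at all primes of $A$ of degree at least two. It also always holds if $G$ is a symmetric group or $\mathrm{GL}_r(\F_q)$. See Corollary \ref{rational groups}.
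\end{rem*}

The principal ideal theorem says that every ideal of $A$ becomes principal in $B$ \cite{Hayes79,Rosen87}. This does not suffice for Theorem \ref{B}, since representations of $G$ need not be defined over $\F_q$. We have to know which ideals of $A\otimes k$ become principal in $B\otimes k$. Identify $\Pic(A\otimes k)$ with $J(k)$, and let $V$ be the endomorphism given by pullback along the $k$-linear Frobenius morphism of $X$.

\begin{letterthm}{C}[Theorem \ref{capitulation}]\label{C}
A class $\xi\in J(k)$ becomes trivial in $\Pic(B\otimes k)$ if and only if $\xi-V\xi\in J(\F_q)$. No further class becomes trivial in any Galois extension of $K$ that is rational at infinity.
\end{letterthm}

Subfields of $L_\p$ can have a normal integral basis when $L_\p$ has none. Our last result says how often this happens.

\begin{letterthm}{D}[Theorem \ref{density}]\label{D}
Let $n$ be prime to $q$, and let $r$ be the order of $q$ modulo $n$. There is an explicit subgroup $S_n$ of $J(\F_{q^r})$ with the following property. Among the primes $\p$ of degree $d$, with $r\mid d$, consider those for which the subextension of degree $n$ of $L_\p/H$ has a normal integral basis. As $d\to\infty$, their proportion tends to $\#S_n/\#J(\F_{q^r})$.
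\end{letterthm}

Several ingredients are classical. The description of $H$ by means of the Jacobian is due to Lang \cite{Lang}, and Lemma \ref{vanishing} is Drinfeld's. Proposition \ref{frobenius relation} is a Stickelberger relation for resolvents, of the kind used for cyclotomic function fields in \cite{Thakur88,Thakur93,Angles}. Galois modules of covers of varieties over finite fields have also been studied through their classes in Grothendieck groups \cite{Chinburg,AgboolaBurns}. Our contribution is Theorem \ref{C}, together with the exact criteria that follow from it. We do not treat a place $\infty$ of degree greater than one, and we do not give formulas for the generators.

The paper is organized as follows. Section \ref{notation} recalls the results that we quote. Section \ref{digits} introduces digit divisors and relates them to the isotypic components of $\cO_L$. Theorem \ref{C} is proved in Section \ref{section capitulation}, and Theorem \ref{B} in Section \ref{section bases}. Section \ref{section hayes} contains the applications to Hayes fields.

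\section{Notation and basic tools}\label{notation}

We keep the notation of Subsection \ref{intro general} and add the following conventions.
\begin{itemize}
\item[-] The characteristic of $\F_q$ is $p$. A tensor product without subscript is taken over $\F_q$. A subscript $k$ denotes base change from $\F_q$ to $k$.
\item[-] For a finite extension $E/K$, the ring $\cO_E$ is the integral closure of $A$ in $E$. We call $E/K$ \emph{tame} if it is tamely ramified at all primes of $A$.
\item[-] For a divisor $D$ on $X_k$, we write $[D]\in J(k)$ for the class of $D-\deg(D)\infty$. This identifies $\Pic(A_k)$ with $J(k)$.
\end{itemize}
If $E/K$ is rational at infinity, its field of constants is $\F_q$. Hence $\cO_E\otimes\F$ is a Dedekind domain for every field $\F$ between $\F_q$ and $k$.

Let $Z$ be a smooth curve over $\F_q$. Functions on $Z_k$ carry two partial Frobenius operators:
\[
\tau(u\otimes c):=u^q\otimes c,\qquad (u\otimes c)^{(1)}:=u\otimes c^q .
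\]
The first is $k$-linear. It is the pullback along a morphism $\Fr:Z_k\to Z_k$ of degree $q$, which sends a point $z$ to $z^{(1)}$. We call the second the \emph{twist}. For a function $u$ and a point $z$ we have
\begin{equation}\label{orders}
\ord_{z^{(1)}}(u^{(1)})=\ord_z(u),\qquad \ord_z(\tau u)=q\,\ord_{z^{(1)}}(u).
\end{equation}
On divisors, $\Fr^*$ and the twist commute with each other and with pullback along finite morphisms defined over $\F_q$. The endomorphism $V$ of $J(k)$ is induced by $\Fr^*$. The group $J(\F_q)$ consists of the classes fixed by the twist.

We now state the published results that we need.

\medskip\noindent\textbf{The Jacobian.} Suppose $g\geq1$, and let $\iota:X\to J$ send $x$ to $[x]$. The theta divisor $\Theta\subset J$ consists of the classes $[D]$ with $D$ effective of degree $g-1$. For $s\in J(k)$ put $\Theta_s:=\{a\mid a+s\in\Theta\}$ and $\Phi(s):=\cO(\Theta_s-\Theta)$. Then $\Phi:J(k)\to\Pic^0(J_k)$ is an isomorphism, and
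\begin{equation}\label{autoduality}
\iota^*\Phi(s)=-s
\end{equation}
\cite[\S6]{Milne}. If $\alpha$ is an endomorphism of $J$, the map $\alpha^*$ on $\Pic^0(J_k)$ depends additively on $\alpha$. It is surjective when $\alpha$ is an isogeny \cite[\S\S8, 15]{MumfordAV}.

\medskip\noindent\textbf{Lang's description of $H$.} Let $F$ be the Frobenius endomorphism of $J$. The pullback of the isogeny $1-F$ along $\iota$ is a geometrically irreducible \'etale cover $\pi:X_H\to X$ with function field $H$ \cite{Lang}, \cite[Ch.~VI]{Serre}. Thus there is a morphism $P:X_H\to J$ such that
\begin{equation}\label{lang}
(1-F)\circ P=\iota\circ\pi .
\end{equation}

\medskip\noindent\textbf{Noether's theorem.} A Galois extension $L/E$ of finite extensions of $K$, with group $G$, is tamely ramified at all primes of $\cO_E$ if and only if $\cO_L$ is projective over $\cO_E[G]$ \cite[Ch.~I, \S3]{Frohlich}.

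\medskip\noindent\textbf{Hayes fields.} The following facts can be found in \cite[\S16]{Hayes92} and \cite[\S7.5]{Goss}. The extension $L_\f/K$ is abelian and rational at infinity. The group $\Gal(L_\f/H)$ is $(A/\f)^\times$, where $a$ acts on $\psi[\f]$ as $\psi_a$. The primes of $A$ not dividing $\f$ are unramified. If $\p^e$ exactly divides $\f$, the inertia group at $\p$ is the factor $(A/\p^e)^\times$. In particular $L_\f/K$ is tame if and only if $\f$ is squarefree. In that case, for $\p\mid\f$, every nonzero element of $\psi[\p]$ is a uniformizer at all primes of $L_\f$ above $\p$.

\section{Digit divisors}\label{digits}

In this section $L/K$ is a tame Galois extension with group $G$, and $W$ is a $k[G]$-module of finite dimension $r$. We study the $A_k$-module
\[
N_W:=\Hom_{k[G]}(W,\cO_{L,k}).
\]
Our goal is Proposition \ref{frobenius relation}, which computes the image of its determinant under $1-V$ from local data.

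\subsection{Exponents of the inertia action}

The ring $\cO_{L,k}$ is the coordinate ring of a smooth affine curve over $k$, which may be disconnected. The group $G$ acts transitively on the points of this curve above any given $x\in X(k)\setminus\{\infty\}$. Let $z$ be one of them. Its stabilizer $I_z$ is the inertia group of the prime of $\cO_L$ below $z$. It is cyclic, of order $e_x$ prime to $p$, and it acts on the cotangent line at $z$ through a faithful character $\varepsilon_z:I_z\to k^\times$. We can therefore write
\begin{equation}\label{decomposition}
W|_{I_z}\cong\bigoplus_{i=1}^r\varepsilon_z^{\,j_i},\qquad 0\leq j_i<e_x .
\end{equation}
The multiset of the exponents $j_i$ depends only on $x$.

\begin{defn}\label{digit def}
Put $a_x(W):=(j_1+\dots+j_r)/e_x$. The \emph{digit divisor} of $W$ is
\[
D_W:=\sum_{x\neq\infty}\bigl(q\,a_{x^{(1)}}(W)-a_x(W)\bigr)\,x .
\]
\end{defn}

\begin{rem}\label{digit remark}
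Twisting a uniformizer at $z$ shows that $I_{z^{(1)}}=I_z$ and $\varepsilon_{z^{(1)}}=\varepsilon_z^q$. So the exponents $j_i'$ at $x^{(1)}$ can be numbered in such a way that $qj_i'\equiv j_i\pmod{e_x}$. The integer $(qj_i'-j_i)/e_x$ is then the first base $q$ digit of the fraction $j_i'/e_x$. Hence $D_W$ is an effective divisor with integer coefficients, supported on the ramified points.
\end{rem}

\subsection{The Frobenius relation}

\begin{prop}\label{frobenius relation}
The $A_k$-module $N_W$ is projective of rank $r$. The class $\xi_W\in J(k)$ of its determinant satisfies
\[
\xi_W-V\xi_W=[D_W].
\]
\end{prop}

\begin{proof}
The module $N_W$ is finitely generated and torsion-free, hence projective. We first describe its completion at a point $x\neq\infty$. Let $z$ lie above $x$, and denote the completed local rings by $\widehat\cO_x$ and $\widehat\cO_z$. The ring $\cO_{L,k}\otimes_{A_k}\widehat\cO_x$ is the product of the completed local rings above $x$, and $G$ permutes the factors transitively. Projection to the factor at $z$ gives
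\[
N_W\otimes_{A_k}\widehat\cO_x\cong\Hom_{k[I_z]}(W,\widehat\cO_z).
\]
Since $p\nmid e_x$, there is a uniformizer $\lambda$ at $z$ on which $I_z$ acts through $\varepsilon_z$. Then $\widehat\cO_z=k[[\lambda]]$ and $\widehat\cO_x=k[[\lambda^{e_x}]]$. Take a basis $w_1,\dots,w_r$ of $W$ adapted to \eqref{decomposition}. The completed module has as a basis the $r$ maps that send one $w_i$ to $\lambda^{j_i}$ and the others to $0$. Thus the rank is $r$. Moreover, the matrix of values of a basis of the completed module on a basis of $W$ has determinant of order $e_xa_x(W)$ at $z$. This order does not depend on either basis.

Now choose $A_k$-linearly independent elements $\nu_1,\dots,\nu_r\in N_W$. Let $C=\sum_xC(x)\,x$ be the divisor of the section $\nu_1\wedge\dots\wedge\nu_r$ of $\det N_W$ on $\Spec(A_k)$, so that $\xi_W=[C]$. Fix a basis $(w_l)$ of $W$ and form the resolvent
\[
\Delta:=\det\bigl(\nu_i(w_l)\bigr)_{i,l}\in\cO_{L,k}.
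\]
By the local computation, for all $x\neq\infty$ and all $z$ above $x$,
\begin{equation}\label{order resolvent}
\ord_z(\Delta)=e_x\bigl(a_x(W)+C(x)\bigr).
\end{equation}
In particular $\Delta$ is invertible in $L\otimes k$.

Each $\sigma\in G$ multiplies $\Delta$ by the constant $\det(\sigma|W)$. The operator $\tau$ is $k$-linear and commutes with $G$, so $\sigma$ multiplies $\tau\Delta$ by the same constant. Hence $f:=\tau\Delta/\Delta$ is $G$-invariant, and it is a rational function on $X_k$. By \eqref{orders} and \eqref{order resolvent},
\[
\ord_x(f)=q\bigl(a_{x^{(1)}}(W)+C(x^{(1)})\bigr)-\bigl(a_x(W)+C(x)\bigr).
\]
In other words, $\Div(f)=D_W+\Fr^*C-C$ away from $\infty$. Taking classes gives the relation.
\end{proof}

\section{The principal ideal theorem over $\overline{\F}_q$}\label{section capitulation}

This section proves Theorem \ref{C}. In the first subsection we find a necessary condition for a class to become trivial. In the second we use the theta divisor to show that over $H$ the condition is also sufficient.

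\subsection{An obstruction}

\begin{prop}\label{obstruction}
Let $E/K$ be Galois and rational at infinity. If $\xi\in J(k)$ becomes trivial in $\Pic(\cO_{E,k})$, then $\xi-V\xi\in J(\F_q)$.
\end{prop}

\begin{proof}
Let $\rho:Y\to X$ be the cover of smooth projective curves given by $E$. The curve $Y_k$ is irreducible. Represent $\xi$ by a divisor $C$ of degree $0$. By hypothesis $\rho^*C$ is linearly equivalent to a divisor supported above $\infty$, and every such divisor is fixed by the twist. Hence, setting $C':=C^{(1)}-C$, we have $\rho^*C'=\Div(u)$ for some rational function $u$ on $Y_k$.

This divisor is invariant under $\Gal(E/K)$, so each element of that group multiplies $u$ by a constant. It multiplies $\tau u$ by the same constant. Therefore $\tau u/u$ is a rational function on $X_k$. Its divisor on $Y_k$ is $\rho^*(\Fr^*C'-C')$, so its divisor on $X_k$ is $\Fr^*C'-C'$. We obtain $(1-V)(\xi^{(1)}-\xi)=0$. As $V$ commutes with the twist, $\xi-V\xi$ is fixed by the twist.
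\end{proof}

\subsection{The theta divisor on the Lang cover}

If $g=0$, then $J=0$ and $H=K$, and the results below are trivial. We assume $g\geq1$ in the proofs.

The following lemma is due to Drinfeld; see \cite{Mumford78} or \cite[\S6.2]{Goss}. We include the short proof, because we apply the lemma to points that are algebraic over $\F_q$.

\begin{lemma}[Drinfeld's vanishing lemma]\label{vanishing}
Let $a\in J(k)$, and suppose that $a-a^{(1)}=[x]$ for a point $x\in X(k)$ different from $\infty$. Then $a\notin\Theta$.
\end{lemma}

\begin{proof}
Write $a=[D]$ with $\deg(D)=g-1$, and put $\mathcal L_m:=H^0(X_k,D+m\infty)$. We must show that $\mathcal L_0=0$. By hypothesis there is a function $f$ with $\Div(f)=D^{(1)}-D+x-\infty$.

Suppose $u\in\mathcal L_m\setminus\mathcal L_{m-1}$. Then $U:=\Div(u)+D+m\infty$ is effective and does not contain $\infty$. We have
\[
\Div(fu^{(1)})+D+(m+1)\infty=U^{(1)}+x ,
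\]
which is again effective and does not contain $\infty$. So $fu^{(1)}\in\mathcal L_{m+1}\setminus\mathcal L_m$.

If $\mathcal L_0\neq0$, there is some $m_0\leq0$ with $\mathcal L_{m_0}\neq\mathcal L_{m_0-1}$. By the previous paragraph the dimension increases at every later step, so $\dim\mathcal L_m\geq m+1$ for all $m\geq0$. But Riemann--Roch gives $\dim\mathcal L_m=m$ for large $m$.
\end{proof}

\begin{defn}
We define a homomorphism $\vartheta:J(k)\to\Pic(B_k)$ by letting $\vartheta(s)$ be the restriction of $-P^*\Phi(s)$ to $\Spec(B_k)$.
\end{defn}

\begin{lemma}\label{factorization}
The endomorphism $1-V$ of $J(k)$ is surjective. For every $\xi\in J(k)$, the image of $\xi$ in $\Pic(B_k)$ is $\vartheta(\xi-V\xi)$.
\end{lemma}

\begin{proof}
We have $F\circ\iota=\iota\circ\Fr$. Together with \eqref{autoduality}, this gives
\[
\iota^*F^*\Phi(\xi)=\Fr^*\iota^*\Phi(\xi)=-V\xi=\iota^*\Phi(V\xi).
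\]
Since $\iota^*$ is injective on $\Pic^0(J_k)$, we get $F^*\Phi(\xi)=\Phi(V\xi)$, and hence
\[
(1-F)^*\Phi(\xi)=\Phi(\xi-V\xi).
\]
The first assertion follows because $1-F$ is an isogeny. For the second, we use \eqref{autoduality} and \eqref{lang}:
\[
\pi^*\xi=-\pi^*\iota^*\Phi(\xi)=-P^*(1-F)^*\Phi(\xi)=-P^*\Phi(\xi-V\xi). \qedhere
\]
\end{proof}

\begin{thm}\label{capitulation}
The kernel of $\vartheta$ is $J(\F_q)$. For $\xi\in J(k)$, the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $\xi$ becomes trivial in $\Pic(B_k)$;
\item[(ii)] $\xi$ becomes trivial in $\Pic(\cO_{E,k})$, for some Galois extension $E/K$ that is rational at infinity;
\item[(iii)] $\xi-V\xi\in J(\F_q)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $s\in J(\F_q)$, and let $y$ be a point of $\Spec(B_k)$. By \eqref{lang}, both $a=P(y)$ and $a=P(y)+s$ satisfy $a-a^{(1)}=[\pi(y)]$, and $\pi(y)\neq\infty$. By Lemma \ref{vanishing}, neither of them lies on $\Theta$. Thus $P$ maps $\Spec(B_k)$ into the complement of $\Theta\cup\Theta_s$. The line bundle $\Phi(s)$ is trivial on that complement, so $\vartheta(s)=0$.

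By Lemma \ref{factorization}, it follows that (iii) implies (i). Taking $E=H$ shows that (i) implies (ii), and Proposition \ref{obstruction} shows that (ii) implies (iii).

Finally, suppose $\vartheta(s)=0$. By Lemma \ref{factorization} we can write $s=\xi-V\xi$, and then $\xi$ satisfies (i). Hence $s\in J(\F_q)$.
\end{proof}

\section{Galois module structure over the Hilbert class field}\label{section bases}

We now prove Theorem \ref{B}. The first step reduces the classification of projective modules over a group ring to determinants over $k$.

\subsection{Projective modules and determinants}

\begin{lemma}\label{classification}
Let $E/K$ be rational at infinity, put $R:=\cO_E$, and let $\Gamma$ be a finite group. Two finitely generated projective $R[\Gamma]$-modules $M$ and $M'$ are isomorphic if and only if, for every simple $k[\Gamma]$-module $W$, the projective $R_k$-modules $\Hom_{k[\Gamma]}(W,M_k)$ and $\Hom_{k[\Gamma]}(W,M'_k)$ have the same rank and isomorphic determinants.
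\end{lemma}

\begin{proof}
The condition is clearly necessary. For the converse, let $\rad$ be the radical of $\F_q[\Gamma]$. It generates a nilpotent ideal of $R[\Gamma]$. As $M$ and $M'$ are projective, it suffices to show that $M/\rad M\cong M'/\rad M'$.

By Wedderburn's theorems, $\F_q[\Gamma]/\rad$ is a product of matrix algebras $\mathrm{Mat}_{r_i}(F_i)$ over finite fields $F_i$. By Morita equivalence,
\[
M/\rad M\cong\bigoplus_iF_i^{\,r_i}\otimes_{F_i}T_i ,
\]
where $T_i$ is a projective module over the Dedekind domain $R\otimes F_i$. Define $T_i'$ from $M'$ in the same way. Embed $F_i$ in $k$, and consider the simple module $W:=F_i^{\,r_i}\otimes_{F_i}k$. Then
\[
T_i\otimes_{F_i}k\cong W^*\otimes_{k[\Gamma]}M_k\cong(W^*\otimes_kM_k)_\Gamma\cong(W^*\otimes_kM_k)^\Gamma=\Hom_{k[\Gamma]}(W,M_k).
\]
The third isomorphism is given by the norm element of $\Gamma$. It is bijective for $M=R[\Gamma]$, and hence for every projective $M$. So $T_i$ and $T_i'$ have the same rank, and the invertible module $T:=\det T_i\otimes(\det T_i')^{-1}$ becomes trivial over $R_k$.

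It remains to show that $T$ is trivial. Let $Y$ be the smooth projective curve of $E$, and extend $T$ to a line bundle $\mathcal T$ on $Y_{F_i}$. Over $k$ it is isomorphic to $\cO(C)$ for a divisor $C$ supported above $\infty$. This divisor is defined over $\F_q$. The line bundle $\mathcal T(-C)$ has degree $0$. It has a nonzero section over $k$, hence also over $F_i$, so it is trivial. Therefore $T$ is trivial and $T_i\cong T_i'$.
\end{proof}

\begin{rem}\label{free remark}
The $R_k$-module $\Hom_{k[\Gamma]}(W,R_k[\Gamma])$ is free of rank $\dim W$. Suppose that $\Hom_{k[\Gamma]}(W,M_k)$ has rank $\dim W$ for all simple $W$, and let $m\geq1$. Then the direct sum $M^m$ is free if and only if $m$ annihilates the class of $\det\Hom_{k[\Gamma]}(W,M_k)$ for all simple $W$.
\end{rem}

\subsection{The main theorem}

\begin{thm}\label{main}
Let $L/K$ be a tame Galois extension with group $G$.
\begin{enumerate}
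\item[(a)] For every $k[G]$-module $W$ of finite dimension, the determinant of $\Hom_{k[G]}\bigl(W,(\cO_L\otimes_AB)_k\bigr)$ has class $\vartheta([D_W])$ in $\Pic(B_k)$.
\item[(b)] Let $L'/K$ be another tame Galois extension with group $G$, and let $D'_W$ be its digit divisors. The $B[G]$-modules $\cO_L\otimes_AB$ and $\cO_{L'}\otimes_AB$ are isomorphic if and only if $[D_W-D'_W]\in J(\F_q)$ for every simple $W$.
\item[(c)] For every $m\geq1$, the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $(\cO_L\otimes_AB)^m$ is free over $B[G]$;
\item[(ii)] $(\cO_L\otimes_A\cO_E)^m$ is free over $\cO_E[G]$, for some Galois extension $E/K$ that is rational at infinity;
\item[(iii)] the divisor $m(D_W^{(1)}-D_W)$ is principal for every simple $W$.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{proof}
Let $E/K$ be rational at infinity. By Noether's theorem, $\cO_L\otimes_A\cO_E$ is projective over $\cO_E[G]$. Since $\cO_E$ is flat over $A$,
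\[
\Hom_{k[G]}\bigl(W,(\cO_L\otimes_A\cO_E)_k\bigr)\cong N_W\otimes_{A_k}\cO_{E,k}.
\]
By Proposition \ref{frobenius relation}, this module has rank $\dim W$, its determinant is the image of $\xi_W$, and $\xi_W-V\xi_W=[D_W]$.

Part (a) now follows from Lemma \ref{factorization}. Part (b) follows from (a) and Lemma \ref{classification}, because the kernel of $\vartheta$ is $J(\F_q)$.

For (c), Remark \ref{free remark} shows that $(\cO_L\otimes_A\cO_E)^m$ is free if and only if $m\xi_W$ becomes trivial in $\Pic(\cO_{E,k})$ for every simple $W$. We apply Theorem \ref{capitulation} to each $m\xi_W$. Its third condition reads $m[D_W]\in J(\F_q)$, which is equivalent to $m(D_W^{(1)}-D_W)$ being principal.
\end{proof}

\begin{rem}
The ring $B$ is \'etale over $A$, so $\cO_L\otimes_AB$ is normal. If $L\cap H=K$, it is therefore equal to $\cO_{LH}$.
\end{rem}

\begin{cor}\label{rational groups}
Let $L/K$ be a tame Galois extension with group $G$. Suppose that, for every prime of $A$ of degree at least two, a generator $\sigma$ of an inertia group is conjugate in $G$ to $\sigma^q$. Then $\cO_L\otimes_AB$ is free over $B[G]$. In particular this holds if $G$ is a symmetric group, $\mathrm{GL}_r(\F_q)$, or a group of exponent dividing $q-1$.
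\end{cor}

\begin{proof}
We claim that $a_{x^{(1)}}(W)=a_x(W)$ for all $x\neq\infty$ and all $W$. This is clear if $x$ is rational. Otherwise, let $z$ lie above $x$, let $\sigma$ generate $I_z$, and put $\zeta:=\varepsilon_z(\sigma)$. In the notation of Remark \ref{digit remark}, the eigenvalues of $\sigma$ on $W$ are the $\zeta^{qj_i'}$, and those of $\sigma^q$ are the $\zeta^{qj_i}$. The two multisets agree by hypothesis, and $\zeta^q$ has order $e_x$. So the $j_i'$ are a permutation of the $j_i$, which proves the claim. It follows that $D_W^{(1)}=D_W$, and Theorem \ref{main} applies.

In each of the groups listed, every element of order prime to $p$ is conjugate to its $q$-th power. In a symmetric group the two elements have the same cycle type. In $\mathrm{GL}_r(\F_q)$ they are semisimple and have the same characteristic polynomial. In the last case they are equal.
\end{proof}

\section{Applications to Hayes fields}\label{section hayes}

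In this final section we compute the digit divisors of Hayes fields, and deduce Theorems \ref{A} and \ref{D}.

\subsection{The full torsion field}

Let $\f$ be squarefree, and let $\Sigma_\f\subset X(k)$ be the set of points above the primes dividing $\f$. If $x\in\Sigma_\f$ lies above a prime $\p$ of degree $d$, the points above $\p$ are the successive twists $x^{(i)}$ for $0\leq i<d$. For $a\in A$ we have $a(x^{(i)})=a(x)^{q^i}$. Expanding exponents in base $q$, we see that each character $\chi:(A/\f)^\times\to k^\times$ has a unique expression
\[
\chi(a)=\prod_{x\in\Sigma_\f}a(x)^{c_x},\qquad 0\leq c_x\leq q-1,
\]
in which the $c_x$ above any one prime are not all equal to $q-1$. We put $D_\chi:=\sum_xc_x\,x$.

\begin{lemma}\label{eigenspace}
Let $\tilde\chi$ be an extension of $\chi$ to $\Gal(L_\f/K)$. Then $D_{\tilde\chi}=D_\chi$, and the $\chi$-eigenspace of $\cO_{L_\f,k}$ is isomorphic to $N_{\tilde\chi}\otimes_{A_k}B_k$.
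\end{lemma}

Such an extension exists because $\Gal(L_\f/K)$ is abelian and $k^\times$ is divisible.

\begin{proof}
Let $x$ lie above a prime $\p\mid\f$ of degree $d$, and let $z$ lie above $x$. A nonzero $\lambda\in\psi[\p]$ is a uniformizer at $z$, and $\psi_a(\lambda)\equiv a\lambda\pmod{\lambda^2}$. Hence $\varepsilon_z$ is the character $a\mapsto a(x)$ of $I_z=(A/\p)^\times$, and $e_x=q^d-1$. The restriction of $\chi$ to $I_z$ is $\varepsilon_z^{\,j_x}$, where
\[
j_x:=\sum_{i=0}^{d-1}c_{x^{(i)}}q^i<q^d-1 .
\]
Since $qj_{x^{(1)}}-j_x=(q^d-1)c_x$, the coefficient of $x$ in $D_{\tilde\chi}$ is $c_x$.

The extension $B/A$ is Galois and \'etale. So $\cO_{L_\f}\otimes_AB$ is a product of copies of $\cO_{L_\f}$ indexed by $\Gal(H/K)$. The group $\Gal(L_\f/K)$ permutes the factors transitively. The factor given by the multiplication map $\cO_{L_\f}\otimes_AB\to\cO_{L_\f}$ has stabilizer $\Gal(L_\f/H)$. After tensoring with $k$, projection to this factor identifies the $\tilde\chi$-eigenspace $N_{\tilde\chi}\otimes_{A_k}B_k$ with the $\chi$-eigenspace of $\cO_{L_\f,k}$.
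\end{proof}

\begin{prop}\label{subfields}
Let $\f$ be squarefree, let $H\subseteq M\subseteq L_\f$, and let $m\geq1$. Then $\cO_M^{\,m}$ is free over $B[\Gal(M/H)]$ if and only if $m(D_\chi^{(1)}-D_\chi)$ is principal for every character $\chi$ of $\Gal(M/H)$.
\end{prop}

\begin{proof}
The module $\cO_M$ is projective by Noether's theorem. The simple modules of $\Gal(M/H)$ over $k$ are its characters, which we view as characters of $(A/\f)^\times$. For such a $\chi$, the $\chi$-eigenspaces of $\cO_{M,k}$ and $\cO_{L_\f,k}$ coincide. By Lemmas \ref{eigenspace} and \ref{factorization} and Proposition \ref{frobenius relation}, this eigenspace is invertible, with class $\vartheta([D_\chi])$. We conclude by Remark \ref{free remark} and Theorem \ref{capitulation}.
\end{proof}

\begin{thm}\label{hayes theorem}
Let $\f$ and $\n$ be coprime nonzero ideals of $A$, where $\n=A$ is allowed.
\begin{enumerate}
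\item[(a)] The extension $L_{\f\n}/L_\n$ has a normal integral basis if and only if $\f$ is squarefree and either $g=0$ or every prime dividing $\f$ has degree one.
\item[(b)] If $\f$ is squarefree, the least $m\geq1$ such that $\cO_{L_\f}^{\,m}$ is free over $B[(A/\f)^\times]$ is the least common multiple of the orders of the classes $[x^{(1)}-x]\in J(k)$, for $x\in\Sigma_\f$.
\end{enumerate}
\end{thm}

\begin{proof}
We begin with (b). Every $D_\chi$ is a sum of points of $\Sigma_\f$. Conversely, if $x\in\Sigma_\f$ is not rational, the character $a\mapsto a(x)$ has digit divisor $x$. If $x$ is rational, then $[x^{(1)}-x]=0$. So (b) follows from Proposition \ref{subfields}.

We turn to (a). If $\f$ is not squarefree, then $L_{\f\n}/L_\n$ is wildly ramified and has no normal integral basis. Suppose that $\f$ is squarefree. The extensions $L_\f$ and $L_\n$ of $H$ are linearly disjoint, and their discriminants over $B$ are coprime. Hence
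\[
\cO_{L_{\f\n}}=\cO_{L_\f}\otimes_B\cO_{L_\n}.
\]
If $g=0$, or if all points of $\Sigma_\f$ are rational, then $\cO_{L_\f}$ is free by (b), and so is this base change.

Conversely, suppose that the base change is free, and that some $x\in\Sigma_\f$ is not rational. Let $\chi(a):=a(x)$. The $\chi$-eigenspace of $\cO_{L_{\f\n},k}$ is then free over $\cO_{L_\n,k}$. By Lemma \ref{eigenspace}, this means that $\xi_{\tilde\chi}$ becomes trivial in $\Pic(\cO_{L_\n,k})$. Propositions \ref{frobenius relation} and \ref{obstruction}, with $E=L_\n$, give $[x]\in J(\F_q)$. Thus the distinct points $x$ and $x^{(1)}$ are linearly equivalent, which forces $g=0$.
\end{proof}

\begin{rem}
Suppose $g\geq1$. The map $x\mapsto[x^{(1)}-x]$ equals $(F-1)\circ\iota$, so it has finite fibres. Only finitely many points of $J(k)$ have order below a given bound. Hence, for $\f=\p$ prime, the integer $m$ in part (b) tends to infinity with $\deg(\p)$.
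\end{rem}

\subsection{Subextensions of fixed degree}

Fix $n\geq1$ prime to $q$, and let $r$ be the order of $q$ modulo $n$. For $0\leq j<n$, write
\[
\frac{j(q^r-1)}{n}=\sum_{i=0}^{r-1}c_i(j)q^i,\qquad 0\leq c_i(j)\leq q-1 .
\]
We define
\[
S_n:=\Bigl\{s\in J(\F_{q^r})\ \Big|\ \sum_{i=0}^{r-1}c_i(j)s^{(i)}\in J(\F_q)\text{ for all }0\leq j<n\Bigr\}.
\]
This subgroup contains $J(\F_q)$ and is stable under the twist. If $r$ divides the degree of a prime $\p$, the cyclic extension $L_\p/H$ has a unique subextension of degree $n$, which we denote by $L_{\p,n}$.

\begin{thm}\label{density}
Let $\p$ be a prime of degree $d$ divisible by $r$, and let $Q$ be a prime of $A\otimes\F_{q^r}$ above $\p$. Then $L_{\p,n}/H$ has a normal integral basis if and only if $[Q]\in S_n$. As $d\to\infty$ through multiples of $r$, the proportion of primes of degree $d$ with this property tends to $\#S_n/\#J(\F_{q^r})$.
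\end{thm}

\begin{proof}
Let $x$ be a point above $Q$. As a divisor on $X_k$, we have $Q=x+x^{(r)}+\dots+x^{(d-r)}$. The characters of $\Gal(L_{\p,n}/H)$ are
\[
\chi_j(a):=a(x)^{j(q^d-1)/n},\qquad 0\leq j<n .
\]
The base $q$ digits of $j(q^d-1)/n$ are $c_0(j),\dots,c_{r-1}(j)$, repeated $d/r$ times. Hence $D_{\chi_j}=\sum_ic_i(j)Q^{(i)}$, and the criterion follows from Proposition \ref{subfields}.

Each prime of $A$ of degree $d$ splits into $r$ primes of $A\otimes\F_{q^r}$, each of degree $d/r$ over $\F_{q^r}$. All other primes of $A\otimes\F_{q^r}$ of that degree lie above primes of $A$ of degree at most $d/2$, so there are only $O(q^{d/2})$ of them. The Hilbert class field of $A\otimes\F_{q^r}$ is a geometric abelian extension with group $J(\F_{q^r})$, in which the Frobenius element of $Q$ is $[Q]$. By the Chebotarev theorem \cite[Thm.~9.13B]{Rosen02}, each class in $J(\F_{q^r})$ contains
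\[
\frac{r\,q^d}{d\cdot\#J(\F_{q^r})}+O(q^{d/2})
\]
primes of degree $d/r$. Summing over the classes in $S_n$ gives the stated limit.
\end{proof}

\begin{ex}
If $n$ divides $q-1$, then $S_n=J(\F_q)$, and $L_{\p,n}/H$ always has a normal integral basis.

Next take $q=2$ and $n=3$, so that $r=2$. The nonzero digit strings are $(1,0)$ and $(0,1)$, and hence $S_3=J(\F_2)$. Consider
\[
A=\F_2[u,v]/(v^2+v+u^3+u+1).
\]
Here $\#J(\F_2)=1$ and $\#J(\F_4)=5$.\begin{itemize}
\item[-] The ring $A$ is principal, so $H=K$, and it has no primes of degree one. By Theorem \ref{hayes theorem}, no Hayes field of conductor $\f\neq A$ has a normal integral basis over $K$.
\item[-] By Theorem \ref{density}, the cubic subfield of $L_\p$ has a normal integral basis for asymptotically one fifth of the primes $\p$ of large even degree.
\end{itemize}
\end{ex}

\end{document}
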